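\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cut}{cut}
\newcommand{\step}[1]{\medskip\noindent{\em #1}\quad}

\begin{document}
\title{Detection of Sparse Dependence in Broken Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several samples are observed, each in random order, and we ask whether they are independent or share $k$ individuals whose records are dependent. With two samples this is the broken sample problem, for which the detection boundary is known when the overlap is a positive fraction of both samples. We determine the boundary for an overlap of any order, any joint distribution and any number of samples, provided the overlap nearly exhausts at most one of them. It is the boundary one would get by treating all the candidate pairs and tuples of records as independent observations from a sparse mixture. For two samples we remove the proviso, and obtain necessary and sufficient conditions that assume nothing beyond $k\to\infty$. In the Gaussian model we compute the boundary in every dimension, and show that a higher criticism test built on pairwise differences and sums attains it.
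\end{abstract}

\section{Introduction}

Two databases may hold records on some of the same people with no identifier to link them. Before trying to match the records, one would like to know whether the databases have anything in common. A sample of pairs whose pairing has been lost is called a broken sample, and its study goes back to DeGroot, Feder and Goel \cite{DFG,DG}.

Bai and Hsing \cite{BH} made a conjecture on when dependence can be detected from such a sample, and the question has since returned under the name of database correlation detection \cite{KN,EH1,EH2,PH}. The conjecture was proved by Jiao, Wu and Xu \cite{JWX}. They characterize detectability by an $L^2$ condition and a spectral condition, for two samples of proportional sizes in which every record of the smaller sample has a partner. They treat a fixed joint distribution, as well as high-dimensional Gaussian and Bernoulli models. Bounds for Gaussian samples that overlap only in part are given in \cite{EH2}. To our knowledge the boundary has remained open when the overlap is a vanishing fraction of a sample, even in the Gaussian case, and also when there are more than two samples.

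We settle these cases with an idea of Arias-Castro, Huang and Verzelen \cite{AHV}, who studied sparse dependence when the pairing is known. They showed that strongly correlated pairs are best found by counting small differences, which turns the problem into sparse mixture detection in the sense of Ingster \cite{Ing} and Donoho and Jin \cite{DJ}. Their matching lower bound is a second moment calculation, carried out after discarding the rare pairs that would dominate it. We apply the same count and the same truncation to {\em all} the candidate pairs. These are far from independent, since each record belongs to many of them, and our work consists in showing that this does not move the boundary.

\subsection{Partial Overlap Model}

Fix $r\ge2$. Let $P$ be a distribution on a product $\mathcal X_1\times\dots\times\mathcal X_r$ of standard Borel spaces, with marginals $P_1,\dots,P_r$, and let $k\le n_1\le\dots\le n_r$. We observe $r$ samples, the $s$th made of $n_s$ records listed in uniformly random order. The hypotheses are the following.
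\begin{itemize}
\item[$\cH_0$:] All the records are independent, and those of sample $s$ have law $P_s$.
\item[$\cH_1$:] There are $k$ independent {\em shared individuals} with law $P$, each giving one record to every sample. The other records are independent of these and distributed as under $\cH_0$.
\end{itemize}
No single sample carries any information. Everything except $r$ may vary along a sequence, and we always assume that $k\to\infty$. The risk of a test is the sum of its two error probabilities. A test is {\em asymptotically powerful} if its risk tends to $0$, and {\em asymptotically powerless} if the limit inferior of its risk is at least $1$. The likelihood ratio test (LRT) has the smallest risk, namely $1-\TV(\PP_0,\PP_1)$.

For $A\subset\{1,\dots,r\}$, let $P_A$ be the corresponding marginal of $P$, and set
\[
Q_A=\bigotimes_{s\in A}P_s,\qquad N_A=\prod_{s\in A}n_s,\qquad \eps_A=k/N_A .
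\]
The samples indexed by $A$ offer $N_A$ candidate tuples, a fraction $\eps_A$ of which are genuine. With $p_A,q_A$ the densities of $P_A,Q_A$ with respect to a dominating measure, define
\begin{equation}\label{index}
\Delta_A=k\eps_A\int\frac{(p_A-q_A)^2}{q_A+\eps_Ap_A},\qquad \Delta=\sum_{|A|\ge2}\Delta_A .
\end{equation}
Up to constants, $\Delta_A$ is $N_A$ times the squared Hellinger distance between $Q_A$ and $(1-\eps_A)Q_A+\eps_AP_A$. It is therefore the quantity that governs the sparse mixture problem with $N_A$ {\em independent} observations, as studied in \cite{CW}.

We say that the overlap is partial if, for some fixed $\delta>0$,
\begin{equation}\label{partial}
n_2\ge(1+\delta)k .
\end{equation}
This allows the smallest sample to consist entirely of shared individuals. Under \eqref{partial} we prove the following.
\begin{enumerate}
\item[(a)] {\em Weak detection.} Every test is asymptotically powerless if and only if $\Delta\to0$.
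\item[(b)] {\em Strong detection.} Some test is asymptotically powerful if and only if $\Delta\to\infty$. A weighted count of candidate tuples is such a test.
\end{enumerate}

\subsection{Two-Sample Model}

When $r=2$ we dispense with \eqref{partial}. If the overlap is nearly complete there is a second way to detect, which is to find a set in each space such that the two counts agree better than chance allows. We measure this by an index $\Gamma$. Statement (a) remains true, and (b) holds with $\Delta+\Gamma$ in place of $\Delta$. This answers both questions for arbitrary sequences of distributions and sizes, and contains the conjecture of \cite{BH} as a special case.

\subsection{Gaussian Model}

For two Gaussian samples in dimension $d$ we evaluate $\Delta$. When $d=1$ the boundary is that of \cite{AHV}, with $n_1n_2$ in the role of the sample size. When $d\gg\log(n_1n_2)$ it is that of \cite{Ing,DJ}, and a single formula covers all dimensions. A higher criticism test attains the boundary without knowledge of the overlap or the correlation.

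\section{Partial Overlap Model}

\begin{thm}\label{thm:main}
Assume \eqref{partial}. The likelihood ratio test is asymptotically powerless if and only if $\Delta\to0$, and asymptotically powerful if and only if $\Delta\to\infty$.
\end{thm}

The theorem follows from Propositions \ref{prp:weak}--\ref{prp:test}, applied along subsequences. We first collect some notation and elementary facts.

We write $\mu f=\int f\,{\rm d}\mu$, and $C,c$ denote positive constants depending only on $r$ and $\delta$. Let $L_A=p_A/q_A\in[0,\infty]$, and drop the subscript when $A=\{1,\dots,r\}$. For $|A|\ge2$ we have $\eps_A\le1/k$. With $k$ fixed, $\Delta_A$ increases with $\eps_A$ while $\Delta_A/\eps_A$ decreases. The unordered samples are sufficient, so we only consider {\em symmetric} events, meaning events that do not depend on the order within the samples.

\begin{lem}\label{lem:basic}
Let $|A|\ge2$, $0<\eta\le1$ and $k\ge2/\eta$. For any bounded $\psi$,
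\begin{gather}
kQ_A(\eps_AL_A>\eta)\le kP_A(\eps_AL_A>\eta)\le8\Delta_A/\eta,\label{heavy}\\
k\eps_AQ_A\big[(L_A-1)^2\1\{\eps_AL_A\le1\}\big]\le2\Delta_A,\label{light}\\
k\,|(P_A-Q_A)\psi|\le\Delta_A^{1/2}\,(N_AQ_A\psi^2+kP_A\psi^2)^{1/2}.\label{CS}
\end{gather}
\end{lem}

\begin{proof}
Where $\eps_AL_A>\eta$ we have $q_A\le p_A/2$ and $q_A+\eps_Ap_A\le2\eps_Ap_A/\eta$, so the integrand in \eqref{index} is at least $\eta p_A/(8\eps_A)$. Where $\eps_AL_A\le1$ its denominator is at most $2q_A$. The last bound is the Cauchy--Schwarz inequality.
\end{proof}

We also use Hoeffding's decomposition. Let $R=R_1\otimes\dots\otimes R_r$, and take independent samples of sizes $m_s$ from the $R_s$. For $f\in L^2(R)$, let $\bar f$ be the average of $f$ over all tuples with one record from each sample. Let $f_B$ be the integral of $f$ over the coordinates outside $B$, and put $f_A^\circ=\sum_{B\subset A}(-1)^{|A\setminus B|}f_B$ and $m_A=\prod_{s\in A}m_s$. Then $f_A^\circ$ has mean zero in each of its variables, and
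\begin{equation}\label{hoef}
\bar f=\sum_A\overline{f_A^\circ},\qquad \E\big(\overline{f_A^\circ}\big)^2=\frac{R(f_A^\circ)^2}{m_A}\le\frac{Rf_A^2}{m_A},
\end{equation}
the terms of the sum being orthogonal.

\subsection{The likelihood ratio test}

We do not compute the second moment of the full likelihood ratio. Instead we introduce the shared individuals one at a time, and hide each among the unshared records, much as one user is hidden among the others in the analysis of privacy by shuffling \cite{FMT}. Throughout,
\begin{equation}\label{w}
w_j=(1-j/k)^{-1/2},\qquad\text{so that}\qquad \frac1k\sum_{j=i}^{k-1}w_j\le2\sqrt{1-i/k}.
\end{equation}

\begin{prp}\label{prp:weak}
Assume \eqref{partial}. If $\Delta\to0$, the likelihood ratio test is asymptotically powerless.
\end{prp}

\begin{proof}
\step{Truncation.}
Let $G=\{\eps_AL_A\le1\text{ for all }|A|\ge2\}$ and $\omega=P(G^c)$. By \eqref{heavy}, $k\omega\le8\Delta$. Let $P'=P(\,\cdot\mid G)$ and $L_A'={\rm d}P_A'/{\rm d}Q_A$. We claim that, for every nonempty $A$,
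\begin{equation}\label{chi}
k\eps_AQ_A(L_A'-1)^2\le C\Delta .
\end{equation}
Let $H=\{\eps_AL_A>1\}$, which is empty when $|A|=1$. Then $(1-\omega)L'_A=L_A\1_{H^c}-h$, where $0\le h\le1/\eps_A$ and $Q_Ah\le\omega$. Hence
\[
(1-\omega)(L_A'-1)=(L_A-1)\1_{H^c}-\1_H-h+\omega .
\]
After multiplication by $k\eps_A$, the squared norms in $L^2(Q_A)$ of these four terms are at most $2\Delta$, $8\Delta$, $k\omega$ and $k\omega$, by \eqref{light} and \eqref{heavy}. This proves \eqref{chi}, without using \eqref{partial}.

\step{Interpolation.}
Let $\MM_j$ be the law of the data when $j$ shared individuals are drawn from $P'$ and all other records are as under $\cH_0$. Then $\MM_0=\PP_0$ and $\TV(\MM_k,\PP_1)\le k\omega$. To go from $\MM_j$ to $\MM_{j+1}$ we reweight by $L'$, evaluated at any one tuple of unshared records. So for a symmetric event $\cE$,
\[
\MM_{j+1}(\cE)-\MM_j(\cE)=\E_{\MM_j}[\bar f\,\1_\cE],\qquad f=L'-1,
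\]
where the average is over the tuples of unshared records. There are $m_s=n_s-j$ of these records in sample $s$, and \eqref{partial} gives $m_A\ge cN_A/w_j^2$. By \eqref{hoef} and \eqref{chi}, $\E\bar f^2\le C\Delta w_j^2/k^2$. Summing the square roots with \eqref{w}, we obtain $\TV(\PP_0,\PP_1)\le C\sqrt\Delta+8\Delta\to0$.
\end{proof}

When $\Delta$ is bounded but not small, the sum of these increments can exceed $1$. We then use higher moments to show that an event loses its probability only slowly along the interpolation.

\begin{prp}\label{prp:strong}
Assume \eqref{partial}. If $\Delta$ is bounded, the likelih o od ratio test is not asymptotically powerful.
\end{prp}

\begin{proof}
\step{Reduction to $n_1=k$.}
Along a subsequence, one of two cases holds.
If $n_1<(1+\delta)k$, consider the problem with $n_1$ replaced by $k$. It is at least as easy, since independent records can be appended to its first sample, and its index is at most $(1+\delta)\Delta$.
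If $n_1\ge(1+\delta)k$, add an extra sample made of $k$ copies of a constant. This leaves the problem unchanged and at most doubles $\Delta$.
So we may assume that $n_1=k$, that \eqref{partial} holds, and that $\Delta\le M$. Suppose, for a contradiction, that $\PP_0(\cE)\to1$ and $\PP_1(\cE)\to0$ for some symmetric events $\cE$.

\step{Truncation.}
Fix $\eta\in(0,1)$, to be chosen last. Let
\[
G_0=\{\eps_AL_A\le\eta\text{ for all }|A|\ge2\},\qquad G=G_0\cap\{x:P(G_0\mid x_1)\ge1/2\}.
\]
By Markov's inequality and \eqref{heavy}, $P(G^c)\le3P(G_0^c)\le24M/(\eta k)$. We take $k$ large enough that $P(G)\ge1/2$ and $k\ge2/\eta$. Put
\[
P'=P(\,\cdot\mid G),\qquad Q'=P_1'\otimes\dots\otimes P_r',\qquad R=P_1'\otimes P_2\otimes\dots\otimes P_r ,
\]
and redefine $L'_B={\rm d}P'_B/{\rm d}R_B$. On the support of $P_1'$, the density ${\rm d}P_1'/{\rm d}P_1$ lies between $1/(2P(G))$ and $1/P(G)$. Therefore $R_B\le2Q_B$, and
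\begin{equation}\label{Lprime}
L_B'\le2\quad(|B|\le1),\qquad L_B'\le2L_B\1\{\eps_BL_B\le\eta\}\quad(|B|\ge2).
\end{equation}

\step{Interpolation.}
Let $\MM_j$ now be the law of the data formed by $j$ individuals drawn from $P'$, another $k-j$ drawn from $Q'$, and $n_s-k$ extra records drawn from $P_s$ for each $s\ge2$. Put $a_j=\MM_j(\cE)$. We have $\MM_0\le P(G)^{-rk}\PP_0$ and $\MM_k\le P(G)^{-k}\PP_1$, and both factors are bounded. Hence
\begin{equation}\label{ends}
a_0\to1,\qquad a_k\to0,\qquad\text{for every fixed }\eta .
\end{equation}

Let $\mathbb B_j$ be obtained from $\MM_j$ by drawing one of the $Q'$-individuals from $R$ instead. Then $|\mathbb B_j(\cE)-a_j|\le rP(G^c)\to0$. Define a {\em reservoir} as follows. In sample $1$ it holds the $m_1=k-j$ records that do not come from a $P'$-individual. In sample $s\ge2$ it holds the extra records and the record of the $R$-individual, so $m_s=n_s-k+1$.

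Under $\mathbb B_j$ the reservoir consists of independent samples from the $R_s$, independent of the other records, and $m_A\ge cN_A/w_j^2$. Changing the law of the $R$-individual to $P'$ gives $\MM_{j+1}$, and changing it to $Q'$ gives $\MM_j$. By symmetry,
\begin{equation}\label{incr}
a_{j+1}-a_j=\E_{\mathbb B_j}[\bar f\,\1_\cE],\qquad f={\rm d}(P'-Q')/{\rm d}R,
\end{equation}
the average being over the tuples in the reservoir.

\step{Moments of the increment.}
Since $P'$ and $Q'$ have the same marginals, $f_B=0$ for $|B|\le1$. By \eqref{hoef}, $k\bar f=\sum_{|A|\ge2}U_A$, where $U_A$ is the sum of $h_A=(k/m_A)f_A^\circ$ over the $A$-tuples of the reservoir. By \eqref{Lprime}, \eqref{light} and $k\eps_A\le1$,
\begin{equation}\label{sigma}
\E U_A^2\le\frac{k^2}{m_A}Rf_A^2\le C(1+M)w_j^2=:C_1^2w_j^2 .
\end{equation}
For nonempty $B\subset A$, integrate $|h_A|$ over the coordinates $s\in A\setminus B$ against the measures $m_sR_s$. The result is at most
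\[
C\,\frac{k}{m_B}\sum_{B'\subset B}(L'_{B'}+1)\le Cw_j^2\eps_B\sum_{B'\subset B}(L'_{B'}+1).
\]
By \eqref{Lprime} this is at most $Cw_j^2$ if $|B|=1$, and at most $Cw_j^2\eta$ if $|B|\ge2$.

We may therefore apply Lemma \ref{lem:moment} below. Set $C_2=2^r(C_1+1)$. For any $\kappa>0$ and $p_0<\infty$, the lemma shows that $\eta$ can be chosen so that
\begin{equation}\label{pnorm}
\|k\bar f\|_p\le C_2\,p\,w_j\qquad\text{for all even }p\le p_0\text{ and all }j\le(1-\kappa)k .
\end{equation}

\step{Conclusion.}
Let $C_3=12eC_2$, and define $a_*\in(0,1)$ by $\log\log(e/a_*)=2C_3+1$. Take $p_0=3\log(e/a_*)$, take $\kappa$ so small that $2^{r+1}C_1\sqrt\kappa\le a_*/2$, and then choose $\eta$ as above.

Suppose that $j\le(1-\kappa)k$ and $a_j\ge a_*$. For $k$ large, $\mathbb B_j(\cE)\le2a_j$. Let $p$ be the smallest even integer with $p\ge\log(e/a_j)$. Then $p\le3\log(e/a_j)$ and $a_j^{-1/p}\le e$. H\"older's inequality in \eqref{incr}, together with \eqref{pnorm}, gives
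\[
|a_{j+1}-a_j|\le\frac{6eC_2w_j}{k}\,a_j\log(e/a_j).
\]
For $k$ large this is at most $a_j/2$. It follows that $u_j=\log\log(e/a_j)$ satisfies $u_{j+1}-u_j\le C_3w_j/k$. Since $u_0\to0$, induction and \eqref{w} give $u_j\le2C_3+1$, that is $a_j\ge a_*$, for all $j\le(1-\kappa)k+1$.

For the remaining steps, \eqref{sigma} gives $|a_{j+1}-a_j|\le2^rC_1w_j/k$. By \eqref{w} these sum to at most $2^{r+1}C_1\sqrt\kappa\le a_*/2$. Thus $a_k\ge a_*/2$, which contradicts \eqref{ends}.
\end{proof}

The next lemma is a moment calculation of the kind used by de Jong \cite{dJ} for multilinear forms.

\begin{lem}\label{lem:moment}
Let $|A|\ge2$, and let $U$ be the sum of $h$ over all $A$-tuples from independent samples of sizes $m_s$ and laws $R_s$, where $h$ has mean zero in each variable. Put $\mu_B=\bigotimes_{s\in B}m_sR_s$, and assume $\mu_Ah^2\le\sigma^2$. Assume also that $\int|h|\,{\rm d}\mu_{A\setminus B}$ is bounded by $K$ when $|B|=1$, and by $K\eta$ when $|B|\ge2$, where $\eta\le1$. Then for even $p$,
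\[
\E U^p\le(p\sigma)^p+C(p,|A|,K,\sigma)\,\eta .
\]
\end{lem}

\begin{proof}
Expand $U^p$, and group the terms by their {\em pattern}, which records for each $s$ which of the $p$ factors use the same record of sample $s$. A term has mean zero if some record is used only once. Any other pattern contributes at most the integral of a product of $p$ copies of $|h|$. This integral has one variable for each record used, integrated against the corresponding $m_sR_s$. Join two factors when they share a variable. The integral splits over the connected components.

Consider a component with $l\ge2$ factors and $v$ variables, so that $v\le l|A|/2$. Let $h_1,h_2$ be two leaves of a spanning tree, and use $|h_1h_2|\le(h_1^2+h_2^2)/2$. We treat the term with $h_1^2$, the other being similar. The $l-1$ factors that remain are connected and still involve all $v$ variables. List them starting from $h_1^2$, in such a way that each later factor shares a nonempty set $B_i$ of its coordinates with the earlier ones.

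Integrating in reverse order bounds the component by $\sigma^2K^{l-2}$, with an extra factor $\eta$ unless all the $B_i$ are singletons. Counting variables,
\[
\sum_i|B_i|=(l-1)|A|-v\ge(l-2)|A|/2 .
\]
So the $l-2$ sets $B_i$ can all be singletons only in two cases. One is $l=2$, and the integral is then at most $\sigma^2$. The other is $|A|=2$ and $v=l$. The component is then a cycle, and its integral is the trace of a product of $l$ Hilbert--Schmidt operators, which is at most $\sigma^l$.

If every component of a pattern is of one of these two kinds, the pattern is determined by at most two perfect matchings of the $p$ factors. There are at most $p^p$ such patterns, each contributing at most $\sigma^p$. Every other pattern carries a factor $\eta$.
\end{proof}

\subsection{The tuple test}

Let $X^s_1,\dots,X^s_{n_s}$ be the records of sample $s$. For a bounded function $g$ of the coordinates in $A$, define the centered count
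\begin{equation}\label{T}
T(g)=\int g\ {\rm d}\bigotimes_{s\in A}\Big(\sum_{i=1}^{n_s}\delta_{X_i^s}-n_sP_s\Big).
\end{equation}
Centering in every variable removes the fluctuations caused by single records, which would otherwise hide the signal. We use the weights
\[
g_A=\frac{\eps_A(p_A-q_A)}{q_A+\eps_Ap_A}\,\1_{G_A},\qquad G_A=\{\eps_BL_B\le1\text{ for all }B\subsetneq A,\ |B|\ge2\}.
\]
The {\em tuple test} rejects for large values of $\max_AT(g_A)/\sqrt{\Delta_A}$, the maximum being over the sets with $|A|\ge2$ and $\Delta_A>0$.

\begin{prp}\label{prp:test}
Whether or not \eqref{partial} holds, the tuple test is asymptotically powerful when $\Delta\to\infty$, and the likelihood ratio test is not asymptotically powerless when $\Delta\not\to0$.
\end{prp}

\begin{proof}
Write $\|\phi\|_B^2=N_BQ_B\phi^2$. From \eqref{index},
\begin{equation}\label{gnorm}
\|g_A\|_A^2+kP_Ag_A^2\le\Delta_A .
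\end{equation}

\step{Under the null hypothesis.}
By \eqref{hoef}, $T(g)$ has mean zero and variance at most $\|g\|_A^2$. In particular the test statistic is bounded in probability.

\step{Under the alternative hypothesis.}
Pass to a subsequence along which every $\Delta_B$ converges in $[0,\infty]$, not all to $0$. Let $A$ be minimal among the sets with an infinite limit or, if there are none, among those with a positive limit. Then $D=\sum_{B\subsetneq A,\,|B|\ge2}\Delta_B$ is bounded and is $o(\Delta_A)$. Write $g=g_A$. We show that
\begin{equation}\label{moments}
\E_1T(g)=(1+o(1))\Delta_A,\qquad \Var_1T(g)=O(\Delta_A).
\end{equation}

Regard each unshared record as an individual of its own. For an individual $u$ present in all the samples of $B$, let $\nu_{u,B}=\bigotimes_{s\in B}(\delta_{X_u^s}-P_s)$. Its mean is
\[
\bar\nu_B=\sum_{B'\subset B,\ |B'|\ge2}(-1)^{|B\setminus B'|}(P_{B'}-Q_{B'})\otimes Q_{B\setminus B'},
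\]
which is zero when $|B|=1$. Call a function $\phi$ of the coordinates in $B$ {\em light} if it vanishes whenever $\eps_{B'}L_{B'}>1$ for some $B'\subset B$. For such $\phi$ we have $k(P_{B'}\otimes Q_{B\setminus B'})\phi^2\le\|\phi\|_B^2$ for all $B'\subset B$. Hence, by Jensen's inequality and \eqref{CS}, for nonempty $B\subsetneq A$,
\begin{equation}\label{blocks}
\sum_u\Var(\nu_{u,B}\phi)\le C\|\phi\|_B^2,\qquad k\,|\bar\nu_B\phi|\le C\sqrt D\,\|\phi\|_B .
\end{equation}

Expand \eqref{T} according to which coordinates come from the same individual. This gives $T(g)=\sum_\pi T_\pi$, over the partitions $\pi$ of $A$, where $T_\pi$ is the sum of $(\bigotimes_{B\in\pi}\nu_{u_B,B})g$ over distinct individuals $(u_B)_{B\in\pi}$.

First let $\pi=\{A\}$, so that $T_\pi=\sum_u\nu_{u,A}g$ is a sum over the $k$ shared individuals. The argument for \eqref{blocks} applies to all the terms with $B'\ne A$. Together with \eqref{gnorm}, it gives
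\[
\Var_1T_\pi\le C\Delta_A,\qquad \E_1T_\pi=k(P_A-Q_A)g+O(\sqrt{D\Delta_A}).
\]
Since $\eps_A(p_A-q_A)^2/(q_A+\eps_Ap_A)\le p_A+q_A$, the bound \eqref{heavy} yields
\[
0\le\Delta_A-k(P_A-Q_A)g\le k(P_A+Q_A)(G_A^c)\le16D .
\]

Now let $\pi\ne\{A\}$. Split each $\nu_{u,B}$ into its mean and its centered part. Then $T_\pi=\sum_{J\subset\pi}T_{\pi,J}$, where $J$ is the set of blocks that take the centered part. Summing over the individuals of the other blocks produces a nonrandom coefficient between $0$ and $k^{|\pi\setminus J|}$. The remaining terms are indexed by $(u_B)_{B\in J}$. Two of them are uncorrelated unless they involve the same set of individuals, and each set occurs at most $r!$ times.

The function $g$ is light in the variables of each block, and remains so when other blocks are integrated out. We may thus apply \eqref{blocks} to one block after another, and get
\[
\E_1T_{\pi,J}^2\le CD^{|\pi\setminus J|}\|g\|_A^2\le CD^{|\pi\setminus J|}\Delta_A .
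\]
For $J=\emptyset$ the term is a constant of order at most $\sqrt{D\Delta_A}$. For $J\ne\emptyset$ it has mean zero and variance $O(\Delta_A)$. This proves \eqref{moments}.

If $\Delta_A\to\infty$, the test statistic tends to infinity in probability by Chebyshev's inequality. If $\Delta_A$ has a finite positive limit, we use
\[
(\E_1T-\E_0T)^2\le2\TV(\PP_0,\PP_1)\,(\E_0T^2+\E_1T^2)
\]
with $T=T(g)$ to see that $\TV(\PP_0,\PP_1)$ stays away from $0$.
\end{proof}

\begin{rem}\label{rem:two}
When $r=2$ every proper block is a singleton, so lightness plays no role. The proof then shows that for every bounded $g$,
\[
\E_1T(g)=k(P-Q)g,\qquad \Var_1T(g)\le C(n_1n_2\,Qg^2+kPg^2).
\]
\end{rem}

\begin{rem}\label{rem:group}
Comparing the samples two at a time is not enough in general. Let $n_s=n\ge(1+\delta)k$ for all $s$, and let $P$ be uniform on the $r$-tuples with sum zero in an abelian group of order $q\ge2$. Any $r-1$ samples are independent, while $\Delta\asymp\min(k,k^2q/n^r)$. So the boundary is $q\asymp n^r/k^2$. The case $k=n$ of this example is analyzed in \cite{BBGN}.
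\end{rem}

\section{Two-Sample Model}

Here $r=2$ and the sizes $k\le n_1\le n_2$ are unrestricted. For a measurable subset $S=S_1\sqcup S_2$ of the disjoint union $\mathcal X_1\sqcup\mathcal X_2$, let
\[
\vol S=P_1(S_1)+P_2(S_2),\qquad \cut S=P(\text{exactly one coordinate lies in }S),
\]
and define
\[
\Gamma=\sup_{\vol S\le1}\ \frac{k\vol S}{1+k\cut S+(n_1+n_2-2k)\vol S}.
\]

\begin{thm}\label{thm:two}
Let $r=2$. The likelihood ratio test is asymptotically powerless if and only if $\Delta\to0$, and asymptotically powerful if and only if $\Delta+\Gamma\to\infty$.
\end{thm}

We may assume that $k/n_2$ converges. If the limit is less than $1$, then $\Gamma\le k/(n_2-k)$ is bounded and Theorem \ref{thm:main} applies. If the limit is $1$, the theorem follows from Proposition \ref{prp:test} and the two propositions below.

\subsection{The count difference test}

Given $S$, the {\em count difference test} rejects for small values of $|T_S|$, where
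\[
T_S=\sum_{i=1}^{n_1}\big(\1\{X^1_i\in S_1\}-P_1(S_1)\big)-\sum_{i=1}^{n_2}\big(\1\{X^2_i\in S_2\}-P_2(S_2)\big).
\]
As in \cite{AHV}, dependence appears as a drop in the variance of a difference.

\begin{prp}
If $\Gamma\to\infty$, the count difference test is asymptotically powerful for a suitable $S$.
\end{prp}

\begin{proof}
We have $n_1+n_2-2k=o(k)$, and there are sets with $v=\vol S\le1$, $kv\to\infty$ and $\cut S=o(v)$. Since $|P_1(S_1)-P_2(S_2)|\le\cut S$, both probabilities are $(1+o(1))v/2$. Under $\cH_0$, the statistic $T_S$ is therefore asymptotically normal, with variance of order $kv$. Under $\cH_1$ it has mean zero and variance at most $k\cut S+(n_1+n_2-2k)v=o(kv)$.
\end{proof}

\subsection{The likelihood ratio test}

\begin{prp}
Let $r=2$ and $k/n_2\to1$. The likelihood ratio test is asymptotically powerless if $\Delta\to0$, and is not asymptotically powerful if $\Delta+\Gamma$ is bounded.
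\end{prp}

\begin{proof}
Replacing $n_1$ and $n_2$ by $k$ can only make the problem easier, and multiplies $\Delta$ by $1+o(1)$. We do so, keeping the original definition of $\Gamma$. Thus $\eps=1/k$. Let $G=\{L\le k\}$ and $\omega=P(G^c)\le8\Delta/k$.

We use a known second moment bound \cite{BH,JWX,HNW}. Suppose the joint law has a square integrable density with respect to the product of its marginals, with singular values $1=\lambda_0\ge\lambda_1\ge\cdots$, and let $\chi^2=\sum_{i\ge1}\lambda_i^2$. If $\lambda_1<1$, then
\begin{equation}\label{second}
\E_0({\rm LR}^2)\le\prod_{i\ge1}(1-\lambda_i^2)^{-1}\le\exp\frac{\chi^2}{1-\lambda_1^2}.
\end{equation}
Indeed, the left side is the average, over permutations of $k$ elements, of the product over cycles $\gamma$ of $\sum_{i\ge0}\lambda_i^{2|\gamma|}$. By the cycle index formula this is the sum of all monomials of degree $k$ in the $\lambda_i^2$, $i\ge0$.

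\step{The case $\Delta\to0$.}
Let $P'=P(\,\cdot\mid G)$, and let $R_1,R_2$ be the marginals of $P(\,\cdot\mid G^c)$, chosen arbitrarily if $\omega=0$. The distribution
\[
\tilde P=(1-2\omega)P'+\omega\,(R_1\otimes P_2'+P_1'\otimes R_2)
\]
has marginals $P_1$ and $P_2$, and $k\TV(\tilde P,P)\le2k\omega\to0$. Its second term has mass $2\omega$ and density at most $4$ with respect to $Q$. With \eqref{chi}, this shows that $\tilde P$ has $\chi^2\le C\Delta\to0$. As $\lambda_1^2\le\chi^2$, the right side of \eqref{second} for $\tilde P$ tends to $1$, and the first claim follows.

\step{The case where $\Delta$ and $\Gamma$ are bounded.}
Let $M\ge1$ bound both. We remove a mass of order $1/k$ from $P$ so as to create a spectral gap, by the pruning argument familiar from expander decompositions \cite{SW}.

For $k$ large, $\Gamma\le M$ gives $\cut S\ge\vol S/(2M)$ whenever $4M/k\le\vol S\le1$. Let $\cut^*$ be the cut computed with $P$ restricted to $G$. With $\phi=1/(8M)$ and $K=32M^2$,
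\begin{equation}\label{expand}
\cut^*S\ge\cut S-8M/k\ge2\phi\vol S\qquad\text{whenever }K/k\le\vol S\le1 .
\end{equation}
Call $S$ {\em poor} if $\vol S\le1$ and $\cut^*S\le\phi\vol S$. By \eqref{expand}, a poor set has volume less than $K/k$. The empty set is poor, and so is an increasing union of poor sets. By exhaustion, there is a poor set $S_0$ that is contained in no poor set of larger volume.

Restrict $P$ further, to the pairs in $G$ with neither coordinate in $S_0$. Let $z\ge1-(8M+K)/k$ be the mass that is left, and let $\cut^{**}$ be the corresponding cut. We claim that
\begin{equation}\label{pruned}
\cut^{**}S\ge\phi\vol S\qquad\text{for all }S\text{ disjoint from }S_0\text{ with }\vol S\le1 .
\end{equation}
If $\vol(S\cup S_0)\le1$, this follows from $\cut^*(S\cup S_0)\le\cut^*S_0+\cut^{**}S$ and the choice of $S_0$. Otherwise $\vol S\ge1-K/k$, and \eqref{expand} gives $\cut^{**}S\ge2\phi\vol S-K/k$, which suffices for $k$ large.

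Redefine $P'$ as this restriction divided by $z$, and let $Q'=P_1'\otimes P_2'$. Taking $S$ inside one of the two spaces in \eqref{pruned} shows that $P_s'\ge\phi P_s$ off $S_0$. So by \eqref{light}, the $\chi^2$ of $P'$ is at most $(z\phi)^{-2}Q[L^2\1_G]$, which is bounded.

Next, consider the reversible chain on $(\mathcal X_1\sqcup\mathcal X_2)\setminus S_0$ that jumps from one space to the other according to the conditional laws of $P'$. Its stationary law is $\pi=(P_1'+P_2')/2$, and $\lambda_1$ is one of its eigenvalues on functions of mean zero. Either $S$ or its complement in this space has volume at most $1$. So by \eqref{pruned}, the stationary flow out of any $S$ is at least $\phi\min(\pi(S),1-\pi(S))$. Under this condition, Cheeger's inequality for reversible chains on general state spaces \cite{LS} bounds the spectral gap below by $\phi^2/8$. Hence $\lambda_1\le1-\phi^2/8$.

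By \eqref{second}, the likelihood ratio for the problem defined by $P'$ has a bounded second moment, so that problem admits no asymptotically powerful test. Its null and alternative laws are at most $z^{-2k}\PP_0$ and $z^{-k}\PP_1$, and $z^{-2k}$ is bounded. The original problem therefore admits no such test either.
\end{proof}

\begin{rem}
Let $P$ be fixed and $k=n_1\asymp n_2$. By monotone convergence, $\Delta\to\infty$ exactly when $P$ has no density in $L^2(Q)$. By Cheeger's inequality and its converse, $\Gamma\to\infty$ exactly when $n_1/n_2\to1$ and $P$ has maximal correlation $1$. These are the $L^2$ and spectral conditions of \cite{JWX}.
\end{rem}

\section{Gaussian Model}

Let $r=2$, and let $P$ be the law of two standard normal vectors $X,Y\in\mathbb R^d$ with cross-covariance $\rho$ times the identity, where $0<\rho<1$. Both $d$ and $\rho$ may vary. Put $N=n_1n_2$ and, ignoring rounding,
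\[
k=N^{1-\beta},\qquad\beta\in(1/2,1)\text{ fixed},
\]
so that $\eps=N^{-\beta}$ and \eqref{partial} holds. This includes a sample of size $n^\theta$, $0<\theta<1$, that is wholly linked to a sample of size $n$. Following \cite{AHV}, let $U=(X-Y)/\sqrt2$ and $V=(X+Y)/\sqrt2$. Then
\begin{equation}\label{LG}
\log L=I-\frac{\rho\,\|U\|^2}{2(1-\rho)}+\frac{\rho\,\|V\|^2}{2(1+\rho)},\qquad I=\frac d2\log\frac1{1-\rho^2}.
\end{equation}
It is convenient to work with $\Delta^*=kP[1\wedge\eps L]$. From \eqref{index} we get $\Delta\le\Delta^*+k\eps$ and $\Delta^*\le4\Delta+4k\eps$. Since $k\eps\to0$, Theorem \ref{thm:main} holds with $\Delta^*$ in place of $\Delta$.

\subsection{The likelihood ratio test}

Define
\[
\varphi(t)=t(I-\beta\log N)-\frac d2\log(1-t^2\rho^2),\qquad \Theta=1-\beta+\min_{0\le t\le1}\frac{\varphi(t)}{\log N}.
\]

\begin{thm}\label{thm:gauss}
We have $\Delta^*=N^{\Theta+o(1)}$. Consequently the likelihood ratio test is asymptotically powerless when $\limsup\Theta<0$, and asymptotically powerful when $\liminf\Theta>0$.
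\end{thm}

\begin{proof}
By \eqref{LG}, under $P$ we have $\log L=I+\rho Z$, where $2Z$ is the difference of two independent $\chi^2_d$ variables. So $\varphi$ is the cumulant generating function of $W=\log(\eps L)$. The upper bound follows from $1\wedge e^W\le e^{tW}$.

If $I\ge\log N$, then $P(W\ge0)\ge1/2$ and $\Delta^*\ge k/2$, which is the lower bound. Otherwise, put $\zeta=(\log N)^{-1/4}$ and let $t$ minimize $\varphi$ over $[0,1-\zeta]$. The function $\psi(y)=\min(-ty,(1-t)y)$ is $1$-Lipschitz. Tilting $P$ by $e^{tW}$ and applying Jensen's inequality,
\[
\log P[1\wedge e^W]\ge\varphi(t)+\psi(\varphi'(t))-\sqrt{\varphi''(t)}.
\]
Here $\varphi''(t)\le2d\rho^2/\zeta^2\le4I/\zeta^2\le4(\log N)^{3/2}$. The middle term is zero unless $t=1-\zeta$. In that case $-\log N\le\varphi'(t)\le0$, and the term is at least $-\zeta\log N$. Both corrections are $o(\log N)$.
\end{proof}

The boundary $\Theta=0$ simplifies at the two extremes.
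\begin{enumerate}
\item[(a)] {\em Low dimension.} If $d=o(\log N)$, it is $I=(2\beta-1)\log N$. For $d$ fixed and $\rho=1-N^{-\gamma}$, this reads $\gamma=4(\beta-1/2)/d$. The untruncated second moment only gives half of this value.
\item[(b)] {\em High dimension.} If $d\gg\log N$ and $d\rho^2=2\varrho\log N$, it is $\varrho=\beta-1/2$ for $\beta\le3/4$, and $\varrho=(1-\sqrt{1-\beta})^2$ for $\beta>3/4$.
\end{enumerate}

\begin{rem}
Theorem \ref{thm:main} also resolves logarithmic factors. Let $d$ be fixed and $1-\rho=\tau N^{-(4\beta-2)/d}\log N$, with $\tau=N^{o(1)}$. The density of $Z$ at $y\ge1$ is of order $y^{d/2-1}e^{-y}$, and $\eps e^I=N^{\beta-1+o(1)}$. Integration gives $\Delta^*\asymp k\eps e^I(\log N)^{d/2}\asymp\tau^{-d/2}$. So the LRT is asymptotically powerful exactly when $\tau\to0$, and asymptotically powerless exactly when $\tau\to\infty$.
\end{rem}

\subsection{The higher criticism test}

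To a candidate pair we attach two p-values, the lower $\chi^2_d$ tail probability $\pi^-$ of $\|U\|^2$ and the upper tail probability $\pi^+$ of $\|V\|^2$. They are independent and uniform under $Q$. With $J=\lceil\log_2N\rceil$, let
\[
S_{a,b}=\{\pi^-\le2^{-a},\ \pi^+\le2^{-b}\},\qquad {\rm HC}=\max_{0\le a,b\le J}\frac{T(\1_{S_{a,b}})}{\sqrt{1+N2^{-a-b}}},
\]
where $T$ is the centered count \eqref{T}. The test rejects when ${\rm HC}\ge(\log N)^2$. It uses neither $k$ nor $\rho$.

\begin{prp}
The higher criticism test is asymptotically powerful when $\Delta^*\gg(\log N)^6$. In particular, it attains the boundary of Theorem \ref{thm:gauss} in every dimension.
\end{prp}

\begin{proof}
\step{Under the null hypothesis.}
Each ratio in the maximum has mean zero and variance at most $1$. So the probability of rejection is at most $(J+1)^2/(\log N)^4\to0$.

\step{Under the alternative hypothesis.}
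Let $F(S)=kP(S)\min(1,\eps P(S)/Q(S))$. For $a,b<J$, consider the cell where $2^{-a-1}<\pi^-\le2^{-a}$ and $2^{-b-1}<\pi^+\le2^{-b}$. It has the same $Q$-measure as $S=S_{a+1,b+1}$. By \eqref{LG}, $L$ decreases in each p-value, so $L\le P(S)/Q(S)$ on the cell. The cell therefore contributes at most $F(S)$ to $\Delta^*=kQ[L(1\wedge\eps L)]$.

The rest of the space is covered by $S_{J,0}$ and $S_{0,J}$. Each of these sets $S$ has $Q(S)\le1/N$, and so contributes at most $kP(S)\le1+F(S)$.

It follows that some $S=S_{a,b}$ has $F(S)\gg(\log N)^4$. With $\mu=kP(S)$ and $v=NQ(S)$, this says that $\min(\mu,\mu^2/v)\gg(\log N)^4$. Also $kQ(S)=\eps v\le\sqrt v=o(\mu)$. By Remark \ref{rem:two}, $T(\1_S)$ has mean $(1+o(1))\mu$ and variance $O(\mu+v)=o(\mu^2)$. Since $\mu/\sqrt{1+v}\gg(\log N)^2$, the test rejects with probability tending to $1$.
\end{proof}

\section{Discussion}

\paragraph{Matching is not needed for detection}
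For $r\ge3$, finding the most likely matching is a multidimensional assignment problem, which is NP-hard in general. Under \eqref{partial}, Theorem \ref{thm:main} shows that solving it would not improve the boundary. A sum over the candidate tuples, whose number is polynomial in the sample sizes, already attains it.

\paragraph{Nearly complete overlap with three or more samples}
Our results do not cover $r\ge3$ when \eqref{partial} fails, and some condition is needed there. In Remark \ref{rem:group}, take $q=2$ and $k=n$. Then $\Delta\asymp n^{2-r}\to0$. Yet the sum of all the records is zero under $\cH_1$ and uniform under $\cH_0$, so a test with risk $1/2$ exists. An analog of Theorem \ref{thm:two} would have to account for such arithmetic constraints.

\paragraph{The risk on the boundary}
When \eqref{partial} holds and $\Delta$ stays between two positive constants, we have shown that the optimal risk stays away from $0$ and $1$, but we have not identified its limit. For $r=2$ and $k^2=o(n_1n_2)$, we conjecture that it is asymptotically equal to the optimal risk in the sparse mixture problem with $n_1n_2$ independent observations.

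\small
\begin{thebibliography}{99}

\bibitem{AHV} E.~Arias-Castro, R.~Huang, and N.~Verzelen. Detection of sparse positive dependence. arXiv:1811.07105, 2018.

\bibitem{BH} Z.~Bai and T.~Hsing. The broken sample problem. {\em Probability Theory and Related Fields}, 131:528--552, 2005.

\bibitem{BBGN} B.~Balle, J.~Bell, A.~Gasc\'on, and K.~Nissim. Private summation in the multi-message shuffle model. In {\em ACM Conference on Computer and Communications Security}, 2020.

\bibitem{CW} T.~T. Cai and Y.~Wu. Optimal detection of sparse mixtures against a given null distribution. {\em IEEE Transactions on Information Theory}, 60:2217--2232, 2014.

\bibitem{dJ} P.~de~Jong. A central limit theorem for generalized multilinear forms. {\em Journal of Multivariate Analysis}, 34:275--289, 1990.

\bibitem{DFG} M.~H. DeGroot, P.~I. Feder, and P.~K. Goel. Matchmaking. {\em The Annals of Mathematical Statistics}, 42:578--593, 1971.

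\bibitem{DG} M.~H. DeGroot and P.~K. Goel. Estimation of the correlation coefficient from a broken random sample. {\em The Annals of Statistics}, 8:264--278, 1980.

\bibitem{DJ} D.~Donoho and J.~Jin. Higher criticism for detecting sparse heterogeneous mixtures. {\em The Annals of Statistics}, 32:962--994, 2004.

\bibitem{EH1} D.~Elimelech and W.~Huleihel. Phase transitions in the detection of correlated databases. In {\em International Conference on Machine Learning}, 2023.

\bibitem{EH2} D.~Elimelech and W.~Huleihel. Detection of correlated random vectors. {\em IEEE Transactions on Information Theory}, 2024.

\bibitem{FMT} V.~Feldman, A.~McMillan, and K.~Talwar. Hiding among the clones: A simple and nearly optimal analysis of privacy amplification by shuffling. In {\em IEEE Symposium on Foundations of Computer Science}, 2021.

\bibitem{HNW} Y.~Han and J.~Niles-Weed. Approximate independence of permutation mixtures. arXiv preprint, 2024.

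\bibitem{Ing} Y.~I. Ingster. Some problems of hypothesis testing leading to infinitely divisible distributions. {\em Mathematical Methods of Statistics}, 6:47--69, 1997.

\bibitem{JWX} S.~Jiao, Y.~Wu, and J.~Xu. The broken sample problem revisited: Proof of a conjecture by Bai--Hsing and high-dimensional extensions. arXiv preprint, 2025.

\bibitem{KN} Zeynep K and B.~Nazer. Detecting correlated Gaussian databases. In {\em IEEE International Symposium on Information Theory}, 2022.

\bibitem{LS} G.~F. Lawler and A.~D. Sokal. Bounds on the $L^2$ spectrum for Markov chains and Markov processes: A generalization of Cheeger's inequality. {\em Transactions of the American Mathematical Society}, 309:557--580, 1988.

\bibitem{PH} V.~Paslev and W.~Huleihel. Testing dependency of unlabeled databases. {\em IEEE Transactions on Information Theory}, 2024.

\bibitem{SW} T.~Saranurak and D.~Wang. Expander decomposition and pruning: Faster, stronger, and simpler. In {\em ACM--SIAM Symposium on Discrete Algorithms}, 2019.

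\end{thebibliography}
\end{document}
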